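\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Lip}{\mathrm{Lip}}
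\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1.} }

\title[Finite energy and the CLT for the Lorentz gas]{A finite energy criterion for the central limit theorem in the $\Z^2$-periodic Lorentz gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the central limit theorem in $\Z^2$-extensions of chaotic dynamical systems: the averages of the observable over the cells must have finite energy. For the $\Z^2$-periodic Lorentz gas, with finite horizon or with two non-parallel corridors, the criterion applies to all square integrable observables with a little regularity, integrable or not. Finite energy yields a functional limit theorem on the natural time scale. Infinite energy forces the normalized Birkhoff sums to escape to infinity, whatever the centering. We treat both the collision map and the flow.
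\end{abstract}

\maketitle

\section{Introduction}

For a chaotic system preserving a probability measure, the central limit theorem (CLT) comes with a simple criterion: a smooth observable satisfies it if and only if its integral vanishes. We look for the corresponding criterion in a basic system preserving an infinite measure, the $\Z^2$-periodic Lorentz gas.

In finite horizon, Dolgopyat, Sz\'asz and Varj\'u \cite{DSV} proved that the Birkhoff sums $\wt S_ng$ of an integrable observable, divided by $\ln n$, converge in distribution to a multiple of an exponential variable $\Ecal$. For an observable $f$ with zero integral, the CLT takes the form
\begin{equation}\label{eq:intro}
 \frac{\wt S_nf}{\sqrt{\ln n}}\Longrightarrow \sigma\sqrt{\Ecal}\,\mathcal N,
\end{equation}
where $\mathcal N$ is a standard Gaussian variable independent of $\Ecal$. Results of this type go back to work on Markov chains and diffusions \cite{Dob,Kes,KK}; see also \cite{Chen}. For dynamical systems they are due to Thomine \cite{Th14,Th15} and to P\`ene and Thomine \cite{PT1,PT2}.

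In \cite[Theorem 2.1]{PT2}, a joint functional version of \eqref{eq:intro} is proved for $\Z^2$-extensions satisfying a spectral local limit theorem. It requires the norms of $f$ on the cells $a\in\Z^2$ to be summable against a weight $|a|^\varkappa$, with $\varkappa>0$. For the finite horizon billiard map, \cite[Proposition 2.3]{PT2} obtains \eqref{eq:intro} alone with the weight $(\ln|a|)^{1/2+\varkappa}$. P\`ene \cite{Pene} then treated the infinite horizon, where $\ln n$ becomes $\ln\ln n$, for observables that are constant on each cell and summable against $|a|^\varkappa$. All these conditions on the Lorentz gas are sufficient conditions, and all require $f$ to be integrable.

Our aim is to replace them with a necessary and sufficient one. Let $\beta_f(a)$ be the average of $f$ over the cell $a$, and let $\wh\beta_f$ be its Fourier series. In finite horizon the criterion is
\[
 \int_{[-\pi,\pi]^2}\frac{|\wh\beta_f(u)|^2}{|u|^2}\dd u<\infty ,
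\]
and in infinite horizon the denominator gains a logarithm. We prove it in two settings.
\begin{itemize}
\item Under the hypotheses made on the system in \cite[Theorem 2.1]{PT2}, and with no weight on the observable, the CLT is equivalent to this criterion, to tightness, and to the convergence of the Green-Kubo series (Theorem~\ref{thm:gene}).
\item For the Lorentz gas, in finite and in infinite horizon, we obtain a dichotomy for all regular square integrable observables (Theorems~\ref{thm:map} and~\ref{thm:flow}). The functional limit theorem holds on the time scale on which the limit is a non-constant process.
\end{itemize}
In particular, the optimal weight is $(\ln|a|)^{1/2}$ in finite horizon and $(\ln\ln|a|)^{1/2}$ in infinite horizon (Corollary~\ref{cor:weight}).

We use two methods. The first compares the system with the simple random walk, at the level of resolvents. The second combines induction on a Young tower, as in \cite{Th15,PT2}, with Gordin's martingale approximation \cite{Gor}. We carry out this approximation one frequency at a time, as is done for compact group extensions in \cite{FMT}; the energy controls the singularity at frequency zero. The criterion is an infinite measure counterpart of the $H^{-1}$ condition of Kipnis and Varadhan \cite{KV}. Our limit process was found by Kasahara and Kotani \cite{KK} for planar Brownian motion; see \cite{NS} for the local time of the planar random walk. Another recent use of induction for a CLT in infinite measure, for billiards with infinite cusps, is \cite{LPZ}.

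Section~\ref{sec:main} contains the setting and the statements. Section~\ref{sec:operators} proves the abstract theorem. Section~\ref{sec:induc} establishes the dichotomy for extensions of Gibbs-Markov shifts, and Section~\ref{sec:lorentz} transfers it to the billiard map and to the flow.

\section{Context and main results}\label{sec:main}

\subsection{General context}

Let $(A,\mu,T)$ preserve a probability measure, and let $F:A\to\Z^2$. The map $\wt T(x,a)=(Tx,a+F(x))$ acts on $\wt A=A\times\Z^2$ and preserves the product $\wt\mu$ of $\mu$ and the counting measure. The sets $A\times\{a\}$ are the \emph{cells}. We write $S_n$ and $\wt S_n$ for the Birkhoff sums of $T$ and $\wt T$, and we define $\wt S_t$ for real $t$ by linear interpolation. Observables are real-valued, and a function on $\Z^2$ is identified with an observable constant on each cell.

Two regimes will occur:
\[
\begin{array}{lll}
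\text{diffusive:}& L(t)=1,&\af_t=\ln(e+t);\\
\text{superdiffusive:}& L(t)=\ln(e+t),&\af_t=\ln\ln(e^e+t).
\end{array}
\]
Let ${\rm d}u$ be the normalized Lebesgue measure on $[-\pi,\pi]^2$. For $\beta\in\ell^2(\Z^2)$, set $\wh\beta(u)=\sum_a\beta(a)e^{i\ip ua}$. The \emph{energy} of $\beta$ and the \emph{cell averages} of $f$ are
\[
 I(\beta):=\int\frac{|\wh\beta(u)|^2}{|u|^2L(|u|^{-2})}\dd u\in[0,\infty],
 \qquad \beta_f(a):=\E_\mu[f(\cdot,a)] .
\]

The symbol $\Longrightarrow$ denotes convergence in distribution with respect to every absolutely continuous probability measure. Convergence \emph{in measure} means convergence in probability for all such measures. We shall use Zweim\"uller's theorem \cite[Theorem 1]{Zw}. Let $\wt T$ be conservative and ergodic, and let $W_n$ take values in a separable metric space, with $d(W_n\circ\wt T,W_n)\to0$ in measure. If $W_n$ converges in distribution for one absolutely continuous probability, then it does so for all of them, with the same limit.

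\subsection{$\Z^2$-periodic Lorentz gas}\label{subsec:bill}

Consider a locally finite $\Z^2$-periodic family of bounded open convex obstacles in $\R^2$, with disjoint closures and $\mathcal C^3$ boundaries of non-vanishing curvature. A point moves outside them at unit speed and reflects elastically. We assume one of the following.
\begin{itemize}
\item \emph{Finite horizon}: free flights are bounded. We then use the diffusive regime.
\item \emph{Infinite horizon}: two non-parallel open strips avoid the obstacles. We then use the superdiffusive regime.
\end{itemize}
The collision map $\wt T$ is the $\Z^2$-extension of the Sinai billiard $(A,\mu,T)$ by the cell change $F$. The flow $(\wt{\mathcal M},\wt\nu,(\wt Y_t))$ is the suspension of $\wt T$ under the free flight length $\tau$, with $\wt\nu=\wt\mu\otimes\mathrm{Leb}$ in suspension coordinates.

The following facts are known \cite{BCS,Sim,SV04,SV07,PTe}. The map $\wt T$ is conservative and ergodic. The function $F$ is centered, $\tau$ is comparable to $1+|F|$, and $\mu(|F|>t)=O(t^{-2})$. Finally, $S_nF/\sqrt{nL(n)}$ converges in distribution to a non-degenerate centered Gaussian law, whose density we denote by $\Phi$.

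For a function on $A$, let $\|\cdot\|_\eta$ be the sum of its uniform norm and the supremum of its $\eta$-H\"older constants on the continuity domains of $T$. Put
\[
 \|f\|_{2,\eta}:=\Big(\sum_a\|f(\cdot,a)\|_\eta^2\Big)^{1/2}.
\]
We call $f\in L^2(\wt\mu)$ \emph{regular} if there are $\eta,\varkappa,C>0$ such that, for every $\Lambda\ge1$, some $f'$ satisfies
\[
 \|f'\|_{2,\eta}\le C\Lambda,\qquad \|f-f'\|_{L^2(\wt\mu)}\le C\Lambda^{-\varkappa}.
\]
Every $f$ with $\|f\|_{2,\eta}<\infty$ is regular. By interpolation of H\"older norms, so is every uniformly H\"older $f$ with $\sum_a\|f(\cdot,a)\|_\infty<\infty$. The class thus contains the observables of the billiard map considered in \cite{PT2,Pene}. By mollification, it also contains the Sobolev spaces $H^s(\wt A)$ for all $s>0$.

\subsection{Results for transformations}

We begin with the abstract setting of \cite{PT2}, in the diffusive regime. Let $P$ be the transfer operator of $T$, and let $Q_{\ell,a}h:=P^\ell(\one_{\{S_\ell F=a\}}h)$.

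\begin{hypothesis}\label{hyp}
The map $\wt T$ is conservative and ergodic. There is a Banach space $\Bcal$ of functions or distributions, containing $\one$, such that either $\Bcal\hookrightarrow L^p(\mu)$ for some $p>1$, or $\E_\mu$ extends continuously from $\Bcal\cap L^1(\mu)$ to $\Bcal$ (we then set $p=1$). For some $\eta>0$ and some non-degenerate centered Gaussian density $\Phi$,
\[
 \sup_{a\in\Z^2}\big\|Q_{\ell,a}-\ell^{-1}\Phi(a/\sqrt\ell)\,\E_\mu[\cdot]\one\big\|_{\Bcal\to\Bcal}=O(\ell^{-1-\eta}).
\]
\end{hypothesis}

\begin{theorem}\label{thm:gene}
Assume Hypothesis~\ref{hyp}, and let $p^*$ be conjugate to $p$. Let $f$ satisfy $f(\cdot,a)\in L^{p^*}(\mu)$ for all $a$, and
\[
 \|f\|_*:=\sum_{a\in\Z^2}\|f(\cdot,a)\times\cdot\|_{\Bcal\to\Bcal}<\infty .
\]
The following are equivalent.
\begin{enumerate}[(i)]
\item $I(\beta_f)<\infty$.
\item The series $\wt\sigma^2(f):=\int f^2\dd\wt\mu+2\sum_{k\ge1}\int f\cdot f\circ\wt T^k\dd\wt\mu$ converges.
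\item The sequence $(\wt S_nf/\sqrt{\ln n})_{n\ge2}$ is tight with respect to $\mu\otimes\delta_0$.
\item There is $\sigma\ge0$ such that, for all $g\in L^1(\wt\mu)$ and $0<T_1<T_2$, in the space of continuous functions on $[T_1,T_2]$,
\begin{equation}\label{eq:fclt}
 \Big(\frac{\wt S_{nt}g}{\ln n},\frac{\wt S_{nt}f}{\sqrt{\ln n}}\Big)_{t}
 \Longrightarrow\Big(\Phi(0)\,\Ecal\int g\dd\wt\mu,\ \sigma\sqrt{\Phi(0)\Ecal}\,\mathcal N\Big)_{t},
\end{equation}
where $\Ecal$ and $\mathcal N$ are independent standard exponential and Gaussian variables.
\end{enumerate}
In that case the series converges absolutely and $\sigma=\wt\sigma(f)$.
\end{theorem}

Theorem 2.1 of \cite{PT2} states that (iv) holds with $\sigma=\wt\sigma(f)$ when $\int f\dd\wt\mu=0$ and $\|f\|_*$ remains finite after inserting a weight $1+|a|^\varkappa$. We shall use it for observables supported in finitely many cells.

For the Lorentz gas we can say more. Let $\mathcal P$ be a Poisson process on $(0,\infty)^2$ with intensity $y^{-2}\dd x\dd y$, and let
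\[
 \Ecal_s:=\min\{x:\ (x,y)\in\mathcal P\text{ for some }y>s\}.
\]
Thus $\Ecal_s$ is exponential with mean $s$. Let $B$ be a standard Brownian motion independent of $\mathcal P$. A sequence of times $(t_n)$ has \emph{order} $s\in(0,\infty)$ if $\af_{t_n}/\af_n\to s$. Examples are $n^s$ in finite horizon and $\exp((\ln n)^s)$ in infinite horizon.

\begin{theorem}\label{thm:map}
Let $f$ be a regular observable of the Lorentz gas map, in finite or infinite horizon.
\begin{enumerate}
\item Assume $I(\beta_f)<\infty$. Then $\wt\sigma^2(f):=\lim_n\frac1n\int(\wt S_nf)^2\dd\wt\mu$ exists and is finite. Let $g\in L^1(\wt\mu)$ and $\mathbf S_n(t):=(\wt S_tg/\af_n,\ \wt S_tf/\sqrt{\af_n})$. If $(t^1_n),\dots,(t_n^q)$ have orders $s_1,\dots,s_q$, then
\[
 \big(\mathbf S_n(t^i_n)\big)_{i\le q}\Longrightarrow
 \Big(\Phi(0)\,\Ecal_{s_i}\int g\dd\wt\mu,\ \wt\sigma(f)\sqrt{\Phi(0)}\,B(\Ecal_{s_i})\Big)_{i\le q}.
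\]
If $t_n\le t'_n$ have the same order, then $\sup_{t_n\le t\le t_n'}|\mathbf S_n(t)-\mathbf S_n(t_n)|\to0$ in measure. In particular, \eqref{eq:fclt} holds with $\af_n$ in place of $\ln n$.
\item Assume $I(\beta_f)=\infty$. Then, for every real function $t\mapsto b_t$,
\[
 |\wt S_tf-b_t|/\sqrt{\af_t}\longrightarrow+\infty\quad\text{in measure, as }t\to\infty .
\]
\end{enumerate}
\end{theorem}

The variance is the Ces\`aro sum of the Green-Kubo series, so the two definitions of $\wt\sigma(f)$ agree.

\begin{corollary}\label{cor:weight}
In either theorem, the CLT holds if $\sum_a\sqrt{\af_{|a|}}\,|\beta_f(a)|<\infty$ and $\sum_a\beta_f(a)=0$. Conversely, let $w:\Z^2\to[1,\infty)$ satisfy $\liminf_{|a|\to\infty}w(a)/\sqrt{\af_{|a|}}=0$. Then the CLT fails for some $\beta:\Z^2\to\R$ with $\sum_aw(a)|\beta(a)|<\infty$ and $\sum_a\beta(a)=0$.
\end{corollary}

\begin{proof}
Splitting the integral into $\{|u|\le1/|a|\}$ and dyadic annuli gives
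\begin{equation}\label{eq:dipole}
 I(\delta_a-\delta_0)\asymp\af_{|a|}\qquad(a\ne0).
\end{equation}
The first claim follows by Minkowski's inequality. If the second failed, the closed graph theorem would give $I(\beta)^{1/2}\le C\sum_aw(a)|\beta(a)|$ for all $\beta$ with zero sum. This contradicts \eqref{eq:dipole}.
\end{proof}

\subsection{Results for flows}

For $\phi:\wt{\mathcal M}\to\R$, set $\wt S_t\phi=\int_0^t\phi\circ\wt Y_s\dd s$, and let $G(\phi)=\int_0^\tau\phi\circ\wt Y_s\dd s$, a function on $\wt A$. Let $\mathcal C_a$ be the set of configurations with position in $a+[0,1)^2$, and put $\beta_\phi(a)=\int_{\mathcal C_a}\phi\dd\wt\nu$. Let $c_\phi(a)$ be the $\eta$-H\"older norm of $\phi$ on the configurations with position within distance $2$ of $a$, for some fixed $\eta>0$.

\begin{theorem}\label{thm:flow}
Assume $c_\phi\in\ell^p(\Z^2)$, with $p=2$ in finite horizon and with some $p<2$ in infinite horizon. Then $G(\phi)$ is regular, and both parts of Theorem~\ref{thm:map} hold for the flow. In their statement $f$ is replaced by $\phi$, $\beta_f$ by $\beta_\phi$, $\wt\sigma(f)$ by $\wt\sigma(G(\phi))$, and $g\in L^1(\wt\mu)$ by $\psi\in L^1(\wt\nu)$.
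\end{theorem}

\subsection{Discussion of the hypotheses}

Finite energy does not require integrability. It holds whenever all the cell averages vanish, and whenever $\beta_f$ is a discrete derivative of an element of $\ell^2(\Z^2)$. For integrable $f$ it forces $\int f\dd\wt\mu=0$, since $\wh\beta_f$ is then continuous.

Square summability cannot be dropped from the dichotomy. In finite horizon, take $h(a)=\sqrt{\ln(e+|a|)}$ and $f=h\circ\wt T-h$. Then $\|f(\cdot,a)\|_\eta=O(|a|^{-1}(\ln|a|)^{-1/2})$, which lies in $\ell^p$ for every $p>2$. However $\wt S_nf/\sqrt{\ln n}\to1/\sqrt2$ in measure, so neither conclusion of Theorem~\ref{thm:map} holds.

We do not treat infinite horizon tables whose corridors are all parallel, nor the endpoint $p=2$ for the infinite horizon flow.

\section{Proof of Theorem~\ref{thm:gene}}\label{sec:operators}

We complexify $\Bcal$ if needed, and write $\beta=\beta_f$, $f_a=f(\cdot,a)$ and $Z_n=\sum_{k=1}^nf\circ\wt T^k(\cdot,0)$. Since $\E_\mu[f_a^{2k}]\le C\|f_a\times\cdot\|^{2k}$ for all $k$, we have $\sum_a\|f_a\|_\infty\le\|f\|_*$.

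\subsection{Comparison with the simple random walk}

For $h:\Z^2\to\mathbb C$, summing over the four neighbours of $a$, put
\[
 \Delta h(a)=\sum_{b\sim a}(h(b)-h(a)),\qquad \Gamma(h)(a)=\sum_{b\sim a}|h(b)-h(a)|^2 .
\]
Given $n\ge2$, let $\varepsilon=1/n$, $z=1-\varepsilon$, $c=4\pi\Phi(0)$ and $K=(\varepsilon-\Delta)^{-1}$. The operator $K$ is the convolution by a kernel $K(a)$, with $0\le K(a)\le K(0)$. As $n\to\infty$, the quantity $\ip\beta{K\beta}$ increases to a limit comparable to $I(\beta)$.

\begin{lemma}\label{lem:kernel}
Uniformly in $a$ and $n$, we have $K(a)=\frac1{4\pi}\ln_+\frac n{1+|a|^2}+O(1)$. Moreover, both $\sum_{\ell=1}^nQ_{\ell,a}$ and $\sum_{\ell\ge1}z^\ell Q_{\ell,a}$ are equal to $cK(a)\E_\mu[\cdot]\one+O(1)$ in operator norm.
\end{lemma}

\begin{proof}
In $\sum_{\ell\le n}\ell^{-1}\Phi(a/\sqrt\ell)$, the terms with $\ell\le1+|a|^2$ contribute $O(1)$. The others are $\Phi(0)/\ell+O(|a|^2/\ell^2)$. So this sum is $\Phi(0)\ln_+\frac n{1+|a|^2}+O(1)$. The errors in Hypothesis~\ref{hyp} are summable, and $\sum_\ell|z^\ell-\one_{\{\ell\le n\}}|/\ell=O(1)$.

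The same computation applies to $K(a)=\int_0^\infty e^{-\varepsilon t}e^{t\Delta}(0,a)\dd t$, because $e^{t\Delta}(0,a)=(4\pi t)^{-1}e^{-|a|^2/4t}+O(t^{-3/2})$ by the classical local limit theorem.
\end{proof}

With $p_\ell(a)=\ell^{-1}\Phi(a/\sqrt\ell)$, we have
\[
 \int f\cdot f\circ\wt T^\ell\dd\wt\mu=\sum_{a,b}\E_\mu[f_b\,Q_{\ell,b-a}f_a]=\ip\beta{p_\ell*\beta}+O(\|f\|_*^2\ell^{-1-\eta}).
\]
The main term is non-negative, since Gaussian kernels are positive definite. Its sum over $\ell\le n$ is $c\ip\beta{K\beta}+O(\|f\|_*^2)$. This proves that (i) and (ii) are equivalent, and gives the absolute convergence. It also shows that the quadratic form $\wt\sigma^2$ is continuous for the norm
\[
 N(f):=\|f\|_*+I(\beta_f)^{1/2}.
\]
Clearly (iv) implies (iii). Two implications remain.

\subsection{Finite energy implies the limit theorem}

\step{A second moment bound}
The diagonal terms of $\E_\mu[Z_n^2]$ contribute $O(\|f\|_*^2\ln n)$. The others are
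\[
 2\sum_{j+\ell\le n}\sum_{a,b}\E_\mu\big[f_b\,Q_{\ell,b-a}(f_a\,Q_{j,a}\one)\big].
\]
We may sum over all $1\le j,\ell\le n$ at a cost $O(\|f\|_*^2)$, because the sum of $1/(j\ell)$ over the added pairs is bounded. With $U=K\beta$, Lemma~\ref{lem:kernel} gives
\[
 \E_\mu[Z_n^2]=2c^2\sum_aK(a)\beta(a)U(a)+O(\|f\|_*^2\ln n).
\]
Since $\beta=(\varepsilon-\Delta)U$, we have $2\beta U=(\varepsilon-\Delta)(U^2)+\varepsilon U^2+\Gamma(U)$. Hence
\[
 2\sum_aK(a)\beta(a)U(a)=U(0)^2+\sum_aK(a)\big(\varepsilon U^2+\Gamma(U)\big)(a)\le3K(0)\ip\beta{K\beta}.
\]
Here we used $U(0)^2\le K(0)\ip\beta{K\beta}$ and $\sum_a(\varepsilon U^2+\Gamma(U))(a)\le2\ip\beta{K\beta}$. Therefore
\begin{equation}\label{eq:second}
 \E_\mu[Z_n^2]\le C\,N(f)^2\ln n .
\end{equation}

\step{Approximation}
Assume (i), so that $\sum_a\beta(a)=0$. We claim that $f$ is a limit, for the norm $N$, of observables with zero integral supported in finitely many cells.

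The part $f-\beta$ has zero cell averages and can be truncated. For $\beta$, let $\rho$ be the step distribution of the lazy simple random walk. Then $\rho^{*k}*\beta\to0$ in $\ell^1$, because $\beta$ has zero sum, and in energy, by dominated convergence. For fixed $k$, the map $\beta'\mapsto(\delta_0-\rho^{*k})*\beta'$ is bounded from $\ell^1$ to the norm $N$. It sends finitely supported functions to finitely supported functions with zero sum. The claim follows.

By Hopf's ratio ergodic theorem we may take $g=\one_{A\times\{0\}}$. Apply \cite[Theorem 2.1]{PT2} to the approximating observables. By \eqref{eq:second} and the continuity of $\wt\sigma^2$, we obtain \eqref{eq:fclt} at $t=1$ under $\mu\otimes\delta_0$. Since $\mu(S_kF=a)\le C/k$, the sum of $(|f|+g)\circ\wt T^k$ over $T_1n\le k\le T_2n$ has bounded expectation, for any fixed $T_1,T_2$. This gives the functional statement, and Zweim\"uller's theorem gives (iv).

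\subsection{Tightness implies finite energy}

Consider the characteristic function at a geometric time,
\[
 \Theta(\lambda)=\sum_{k\ge0}(1-z)z^k\,\E_\mu[e^{i\lambda Z_k}] .
\]
For fixed $n$ it is analytic near the real axis, as $|Z_k|\le k\|f\|_*$. For real $\lambda$, let $K_\lambda=(\varepsilon-\Delta-ic\lambda\beta)^{-1}$ and $w=\varepsilon K_\lambda\one$. By the Feynman-Kac formula, the kernel of $K_\lambda$ is symmetric and $|K_\lambda(a,b)|\le K(a-b)$. In particular $|w|\le1$.

\begin{lemma}\label{lem:compare}
For $s>0$ small enough and $\lambda=s/\sqrt{\ln n}$, we have $\Theta(\lambda)=w(0)+O(s^2+\lambda)$, uniformly in $n$.
\end{lemma}

\begin{proof}
We introduce four operators:
\begin{itemize}
\item $\mathcal G:\ell^1(\Z^2,\Bcal)\to\ell^\infty(\Z^2,\Bcal)$, the convolution by $\sum_{\ell\ge1}z^\ell Q_{\ell,a}$;
\item $V:\ell^\infty(\Z^2,\Bcal)\to\ell^1(\Z^2,\Bcal)$, the multiplication by $e^{i\lambda f}-1$;
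\item $\mathsf e:\ell^1(\Z^2,\Bcal)\to\ell^1(\Z^2)$, the expectation on each cell;
\item $\iota:\ell^\infty(\Z^2)\to\ell^\infty(\Z^2,\Bcal)$, the inclusion.
\end{itemize}
Write $e^{i\lambda Z_k}=\prod_{j\le k}(1+(e^{i\lambda f}-1)\circ\wt T^j)$ and expand. For $|\lambda|$ small, depending on $n$, this gives
\begin{equation}\label{eq:dyson}
 \Theta(\lambda)=\sum_{q\ge0}\ip{\one}{\mathsf e(V\mathcal G)^q\delta_0}=\ip{\one}{\mathsf e(1-V\mathcal G)^{-1}\delta_0}.
\end{equation}
We show below that $1-V\mathcal G$ is invertible for all $\lambda\in[0,s/\sqrt{\ln n}]$. By analytic continuation, $\Theta(\lambda)$ then equals the last expression on this whole interval.

By Lemma~\ref{lem:kernel}, $\mathcal G=c\,\iota K\mathsf e+\mathcal R$ with $\|\mathcal R\|=O(1)$. Also $V=i\lambda f+O(\lambda^2)$. Put $V'=(1-V\mathcal R)^{-1}V$. Then
\[
 1-V\mathcal G=(1-V\mathcal R)(1-cV'\iota K\mathsf e),\qquad \mathsf eV'\iota=i\lambda\beta+W,\qquad\|W\|_{\ell^\infty\to\ell^1}=O(\lambda^2).
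\]
The operator $1-cV'\iota K\mathsf e$ is invertible if and only if $1-c\,\mathsf eV'\iota K$ is, and $\mathsf e$ intertwines them. On $\ell^1(\Z^2)$,
\[
 1-c\,\mathsf eV'\iota K=(1-cWK_\lambda)K_\lambda^{-1}K,\qquad \|WK_\lambda\|_{\ell^1\to\ell^1}\le C\lambda^2K(0)\le Cs^2 .
\]
This proves the invertibility. Finally $\ip{\one}{K^{-1}K_\lambda h}=\ip wh$ for $h\in\ell^1$, so that
\[
 \Theta(\lambda)=\ip w{(1-cWK_\lambda)^{-1}\mathsf e(1-V\mathcal R)^{-1}\delta_0}=w(0)+O(s^2+\lambda).\qedhere
\]
\end{proof}

Assume (iii). The times $k>n^2$ have total weight $o(1)$ in $\Theta$. By tightness and Lemma~\ref{lem:compare}, we can therefore fix $s>0$ so small that $|w(0)|\ge1/2$ for all large $n$, with $\lambda=s/\sqrt{\ln n}$. The equation for $w$ reads
\begin{equation}\label{eq:w}
 \Delta w=\varepsilon(w-1)-ic\lambda\beta w .
\end{equation}
It implies $(\varepsilon-\Delta)(1-|w|^2)=\varepsilon|1-w|^2+\Gamma(w)$. Applying $K$ and evaluating at $0$, we find
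\[
 \sum_aK(a)\Gamma(w)(a)\le1 .
\]
For fixed $a$, $\lambda^2K(a)\to s^2/4\pi$. So, along a subsequence, $(w(b)-w(a))/\lambda$ converges to some $J(a,b)$ for each edge, and $w$ converges pointwise to a constant $w_\infty\neq0$. The function $J$ is antisymmetric, and it is square summable by Fatou's lemma. Dividing \eqref{eq:w} by $\lambda$ and passing to the limit yields
\[
 -icw_\infty\beta(a)=\sum_{b\sim a}J(a,b).
\]
Hence $|\wh\beta(u)|/|u|$ is square integrable, which is (i). This completes the proof of Theorem~\ref{thm:gene}. \qed

\section{Limit theorems via induction}\label{sec:induc}

From now on we work in either regime.

\subsection{Extensions of Gibbs-Markov shifts}\label{subsec:GM}

Let $\theta$ be the shift on $\Omega=\mathcal I^\Z$, with $\mathcal I$ countable, and let $\Pbb$ be an invariant probability. A function is \emph{one-sided} if it does not depend on $(\omega_i)_{i<0}$. We assume that $\Pbb$ is Gibbs-Markov with full branches. This means that the transfer operator on one-sided functions is $Ph(\omega)=\sum_ip(i\omega)h(i\omega)$, where $\ln p(i\,\cdot)$ is Lipschitz, uniformly in $i$, for the metric $\gamma^{\min\{j\ge0:\,\omega_j\ne\omega'_j\}}$ and some $\gamma\in(0,1)$.

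We use the standard properties of such systems \cite{AD}. On the space $\Lip$ of one-sided Lipschitz functions, $P^n\to\E$ exponentially fast. For a word $w$ of length $n$, the function $P^n\one_{[w]}$ is uniformly comparable to $\Pbb[w]$. Moreover,
\begin{equation}\label{eq:GM}
 \|P^n(\phi h)\|_\Lip\le C\|\phi\|_1\|h\|_\Lip\quad\text{if $\phi$ depends only on }\omega_0,\dots,\omega_{n-1}.
\end{equation}

Let $\xi=\xi(\omega_0)\in\Z^2$ be integrable, with values generating $\Z^2$, and let $\xi_n=\sum_{k<n}\xi\circ\theta^k$. We assume that $\xi_n/\sqrt{nL(n)}$ converges in distribution to a centered Gaussian law with invertible covariance $\Sigma^2$ and density $\Phi_\xi$. Set
\[
 \Psi(u)=\tfrac12\ip{\Sigma^2u}u\,L(|u|^{-2}),\qquad\bfr_t=\Phi_\xi(0)\,\af_t .
\]
Let $(\wt\Omega,\wt\Pbb,\wt\theta)$ be the $\Z^2$-extension by $\xi$, and $\wt P$ its transfer operator on one-sided functions. In this section $S_n$ denotes the Birkhoff sums of $\wt\theta$. A function on $\wt\Omega$ is viewed as a random variable by restricting it to the cell $\Omega\times\{0\}$.

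The Fourier transform in $a$ turns $\wt P$ into $P_u=P(e^{i\ip u\xi}\,\cdot)$. It turns $X\circ\wt\theta$ into $e^{-i\ip u\xi}\wh X(u)\circ\theta$.

\begin{lemma}\label{lem:spec}
For $u$ in a neighbourhood $U$ of $0$, the operator $P_u$ on $\Lip$ has a simple leading eigenvalue $\lambda_u$. The eigenprojection is $\ell_u(\cdot)v_u$, with $v_u=\one+O(|u|)$ and $\ell_u=\E+O(|u|)$. Uniformly in $z\in[0,1]$ and $u\ne0$,
\begin{equation}\label{eq:res}
 (1-zP_u)^{-1}=\one_U(u)\frac{\ell_u(\cdot)v_u}{1-z\lambda_u}+O(1).
\end{equation}
Moreover $1-\lambda_u\sim\Psi(u)$ as $u\to0$, and
\begin{equation}\label{eq:max}
 \sup_a\Pbb(\xi_n=a)\le \frac Cn,\qquad \E\max_{k\le n}|e^{i\ip u{\xi_k}}-1|^2\le Cn\Psi(u).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:GM}, $u\mapsto P_u$ is Lipschitz, and perturbation theory applies near $0$. For every $u$, the Doeblin-Fortet inequality shows that $P_u$ has spectral radius at most $1$ and essential spectral radius less than $1$. Suppose $P_uh=h$ with $h\ne0$. Then $h\circ\theta=e^{i\ip u\xi}h$ and $|h|$ is constant. Evaluating at the fixed points of $\theta$ gives $e^{i\ip u\xi}\equiv1$, so $u=0$ modulo $2\pi$. By compactness we obtain \eqref{eq:res}.

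The CLT gives $\lambda_{v/\sqrt{nL(n)}}^n\to e^{-\ip{\Sigma^2v}v/2}$ locally uniformly in $v$. Taking logarithms, we get $1-\lambda_u\sim\Psi(u)$. The first bound in \eqref{eq:max} then follows from Esseen's inequality $\sup_a\Pbb(\xi_n=a)\le C\int_U|\E e^{i\ip u{\xi_n}}|\dd u$, after shrinking $U$.

For the second bound we may assume $u\in U$. The variables
\[
 Y_k=\E\big[e^{i\ip u{\xi_n}}v_u\,\big|\,\omega_i,\ i\ge k\big]=\lambda_u^ke^{i\ip u{\xi_n-\xi_k}}v_u\circ\theta^k\qquad(0\le k\le n)
\]
form a reverse martingale, with $\|Y_0-Y_n\|_2^2=(1-|\lambda_u|^{2n})\|v_u\|_2^2\le Cn\Psi(u)$. We have $|e^{i\ip u{\xi_k}}-1|\le|Y_k-Y_0|+|1-\lambda_u^k|+C|u|$ and $|1-\lambda_u^k|^2\le2n|1-\lambda_u|$. Doob's inequality concludes the proof.
\end{proof}

Let $\varphi=\min\{n\ge1:\xi_n=0\}$. The next lemma is the classical last exit argument; compare \cite{DSV,PTe}.

\begin{lemma}\label{lem:return}
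We have $\Pbb(\varphi>n)\sim1/\bfr_n$, and $\wt\theta$ is conservative and ergodic.
\end{lemma}

\begin{proof}
By \eqref{eq:res}, uniformly on $\Omega$ as $z\uparrow1$,
\[
 H_z:=\sum_{k\ge0}z^kP^k\one_{\{\xi_k=0\}}=\int(1-zP_u)^{-1}\one\dd u\sim\int\frac{{\rm d}u}{1-z+\Psi(u)}\sim\bfr_{1/(1-z)} .
\]
Decomposing according to the last zero of $(\xi_k)_{k\le n}$, and summing against $z^n$, gives $(1-z)^{-1}=\E[H_z\sum_jz^j\one_{\{\varphi>j\}}]$. Karamata's Tauberian theorem yields the tail estimate, and hence conservativity.

The first return map $T_0=\theta^\varphi$ is again a Gibbs-Markov shift with full branches, whose letters are the excursions. In particular it is ergodic. By recurrence, the displacements of finite words form a group, which must be $\Z^2$. So the set of $\omega$ for which $(\omega,a)$ visits the cell $0$ has positive measure. This set is $T_0$-invariant modulo null sets, hence has full measure. Thus $\wt\theta$ is ergodic.
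\end{proof}

We write $P_0$ and $S^0_n$ for the transfer operator and the Birkhoff sums of $T_0$. Let $G_\varphi(X)=S_\varphi X(\cdot,0)$ be the sum of $X$ along an excursion. Kac's formula reads $\E[G_\varphi(X)]=\int X\dd\wt\Pbb$.

\subsection{Martingale approximation}

Let $\mathcal K$ be the space of one-sided $m\in L^2(\wt\Pbb)$ with $\wt Pm=0$. Let $\Fcal_j=\sigma(\omega_i:i\ge-j)$, and let $\varsigma\ge1$ be the first hitting time of the cell $0$ under $\wt\theta^{-1}$.

\begin{lemma}\label{lem:exc}
Let $m\in\mathcal K$ and $M=G_\varphi(m)$. Then $P_0M=0$, $\|M\|_2=\|m\|_2$ and $\max_{k\le\varphi}|S_km|\in L^2(\Pbb)$. If $m$ is a measurable coboundary, then $m=0$.
\end{lemma}

\begin{proof}
On the cell $0$, the variables $\one_{\{j\le\varsigma\}}m\circ\wt\theta^{-j}$, $j\ge1$, are martingale differences for $(\Fcal_j)$. Their sum is $M\circ T_0^{-1}$. By Kac's formula, the sum of their variances is $\|m\|_2^2$. This and Doob's inequality give the first three claims. If $m$ is a coboundary, so is $M$, and $(S_n^0M)$ is tight. The martingale CLT then forces $M=0$.
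\end{proof}

Let $\mathcal D$ be the space of functions $X=\sum_{k\ge0}X_k$, where $X_k$ depends only on $(\omega_{-k},\dots,\omega_k,a)$ and $\sum_k(k+1)\|X_k\|_{L^2(\wt\Pbb)}<\infty$. Write $\overline X(a)=\E[X(\cdot,a)]$.

\begin{proposition}\label{prop:dec}
Let $X\in\mathcal D$ with $I(\overline X)<\infty$. Then
\begin{equation}\label{eq:dec}
 X=m+(\chi+h)\circ\wt\theta-(\chi+h),
\end{equation}
where $m\in\mathcal K$, $\chi\in L^2(\wt\Pbb)$, and $h(a)=\int\alpha(u)(e^{-i\ip ua}-1)\dd u$ for some $\alpha$ with $\int|\alpha|^2\Psi\dd u<\infty$. Moreover $h(a)=o(\sqrt{\af_{|a|}})$ as $|a|\to\infty$.
\end{proposition}

\begin{proof}
We first smooth $X$, and then solve the Poisson equation at each frequency.

\step{Smoothing}
Any one-sided $\phi\in L^2(\wt\Pbb)$ satisfies
\[
 \phi=\wt P\phi+\big[\phi-(\wt P\phi)\circ\wt\theta\big]+\big[(\wt P\phi)\circ\wt\theta-\wt P\phi\big].
\]
The first bracket is in $\mathcal K$ and has norm at most $\|\phi\|_2$. The function $X_k\circ\wt\theta^k$ is one-sided, and it is cohomologous to $X_k$ with a transfer function of norm at most $k\|X_k\|_2$. Apply the identity above $2k+1$ times and sum over $k$. We see that $X$ differs from
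\[
 X'=\sum_k\wt P^{2k+1}(X_k\circ\wt\theta^k)
\]
by an element of $\mathcal K$ plus the coboundary of an $L^2$ function.

Let $D(u)=\sum_k(k+1)\|\wh X_k(u)\|_{L^2(\Pbb)}$. By the Minkowski and Parseval inequalities, $D\in L^2({\rm d}u)$. By \eqref{eq:GM}, $\|\wh{X'}(u)\|_\Lip\le CD(u)$. Moreover $\E\wh{X'}(u)=\sum_k\E[e^{i\ip u{\xi_{k+1}}}\wh X_k(u)]$, so \eqref{eq:max} gives
\[
 |\E\wh{X'}(u)-\E\wh X(u)|\le C\sqrt{\Psi(u)}\,D(u).
\]
Since $\E\wh X$ is the Fourier series of $\overline X$, we obtain $\int|\E\wh{X'}|^2\Psi^{-1}\dd u<\infty$.

\step{The Poisson equation}
Put
\[
 H(u)=(1-P_u)^{-1}\wh{X'}(u),\qquad\alpha(u)=\one_U(u)\frac{\ell_u(\wh{X'}(u))}{1-\lambda_u}.
\]
Since $\ell_u=\E+O(|u|)$ and $|u|^2\le C\Psi(u)$, we have $\int|\alpha|^2\Psi\dd u<\infty$. By \eqref{eq:res},
\[
 \|P_uH(u)-\alpha(u)\one\|_\Lip\le C\big(|u||\alpha(u)|+D(u)\big).
\]
So $P_uH(u)-\alpha(u)\one$ is the Fourier transform of some one-sided $\chi'\in L^2(\wt\Pbb)$. Define $h$ as in the statement. The Fourier transform of $h\circ\wt\theta-h$ is $\alpha(u)(e^{-i\ip u\xi}-1)$, which is square integrable by \eqref{eq:max}. Hence $m'=X'-(\chi'+h)\circ\wt\theta+(\chi'+h)$ is in $L^2(\wt\Pbb)$, and
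\begin{equation}\label{eq:mhat}
 \wh{m'}(u)=H(u)-e^{-i\ip u\xi}\big(P_uH(u)\big)\circ\theta .
\end{equation}
It follows that $P_u\wh{m'}(u)=0$, that is, $m'\in\mathcal K$. Taking real parts, we obtain \eqref{eq:dec}.

Finally, by the Cauchy-Schwarz inequality and \eqref{eq:dipole}, for every $\delta>0$,
\[
 |h(a)|\le C_\delta+C\sqrt{\af_{|a|}}\Big(\int_{|u|<\delta}|\alpha|^2\Psi\dd u\Big)^{1/2}.
\]
This gives the last claim.
\end{proof}

\subsection{The case of finite energy}

Let $N_k=\#\{1\le j\le k:\xi_j=0\}$.

\begin{proposition}\label{prop:clt}
Let $X$ and $m$ be as in Proposition~\ref{prop:dec}. Let $k_n(s)$ be integers of order $s$, for $s$ in a finite set. Under $\Pbb$,
\[
 \Big(\frac{N_{k_n(s)}}{\bfr_n},\frac{S_{k_n(s)}X}{\sqrt{\bfr_n}}\Big)_s\longrightarrow\big(\Ecal_s,\|m\|_2B(\Ecal_s)\big)_s\quad\text{in distribution.}
\]
If $k_n\le k_n'$ have the same order, the oscillation of $(N_k/\bfr_n,S_kX/\sqrt{\bfr_n})$ over $k\in[k_n,k_n']$ tends to $0$ in probability. Moreover $\max_{k\le k_n'}|\phi|\circ\wt\theta^k/\sqrt{\bfr_n}\to0$ in probability for every $\phi\in L^2(\wt\Pbb)$.
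\end{proposition}

\begin{proof}
Let $M=G_\varphi(m)$, $W_n(x)=S^0_{\lfloor x\bfr_n\rfloor}M/\sqrt{\bfr_n}$ and $\nu(k)=\min\{j\ge0:\varphi\circ T_0^j>k\}$.

\step{Asymptotic independence}
We claim that $(W_n,(\nu(k_n(s))/\bfr_n)_s)$ converges in distribution to $(\|m\|_2B,(\Ecal_s)_s)$. The sequence $W_n$ is tight, with continuous limit, by the invariance principle for stationary ergodic martingale differences, applied in reversed time. It remains to identify the joint finite-dimensional laws.

The function $M$ is an $L^2$ limit of functions $H-(P_0H)\circ T_0$, with $H$ Lipschitz for the symbolic metric of $T_0$. These lie in $\ker P_0$. By Doob's inequality we may therefore assume that $M$ is Lipschitz. For $t\in\R$, let
\[
 \mathsf P_n=P_0\big(e^{itM/\sqrt{\bfr_n}}\one_{\{\varphi\le k_n(s)\}}\,\cdot\,\big),
\]
where we allow $s=k_n(s)=\infty$. By \eqref{eq:GM} for $T_0$, by Lemma~\ref{lem:return} and since $P_0M=0$, we have $\mathsf P_n\to P_0$ and
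\[
 \|\mathsf P_n\one-\one\|_\Lip=O(1/\bfr_n),\qquad
 \E[\mathsf P_n\one-\one]=-\frac{t^2\|M\|_2^2/2+1/s+o(1)}{\bfr_n}.
\]
The leading left eigenvector of $\mathsf P_n$, normalized at $\one$, tends to $\E$. Applying it to $\mathsf P_n\one$, we see that the leading eigenvalue is $1+\E[\mathsf P_n\one-\one]+o(1/\bfr_n)$. Consequently, if $j_n\sim x\bfr_n$ with $x>0$,
\[
 \mathsf P_n^{j_n}\longrightarrow e^{-xt^2\|M\|_2^2/2}\,e^{-x/s}\,\E\quad\text{in operator norm.}
\]
Products of such operators, with different values of $(x,t,s)$, compute the characteristic function of the increments of $W_n$ on any finite intersection of events $\{\nu(k_n(s))\ge\lfloor x\bfr_n\rfloor\}$. The factor $e^{-x/s}$ is the probability that $\mathcal P$ has no point in a rectangle of the form $(x_0,x_0+x]\times(s,\infty)$. The claim follows.

\step{The number of returns}
Let $k_n\le k_n'$ have the same order. Then so does $k_n''=\lfloor k_n/\af_n^2\rfloor$. The first $\nu(k''_n)$ excursions last at most $k_n''\nu(k_n'')$ in total, which is less than $k_n$ with probability tending to $1$. On this event, $\nu(k_n'')\le N_k\le\nu(k_n')$ for all $k\in[k_n,k_n']$. Furthermore, for every $x>0$,
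\[
 \Pbb\big(\nu(k_n'')\ne\nu(k_n')\big)\le\Pbb\big(\nu(k_n'')>x\bfr_n\big)+(x\bfr_n+1)\,\Pbb(k_n''<\varphi\le k_n').
\]
The last term tends to $0$ by Lemma~\ref{lem:return}. So, with probability tending to $1$, we have $N_k=\nu(k_n)$ for all $k\in[k_n,k_n']$.

\step{The remainders}
If $Y\in L^2(\Pbb)$, then $\max_{j\le n}|Y|\circ T_0^j=o(\sqrt n)$ almost surely. We apply this to $\max_{k<\varphi}|\phi|\circ\wt\theta^k$, which is in $L^2(\Pbb)$ by Kac's formula. Since $N_{k'_n}/\bfr_n$ is tight, we get the last assertion of the proposition. We also apply it to $\max_{k\le\varphi}|S_km|$. Finally $\xi_k=O(k)$ almost surely, so $h(\xi_k)=o(\sqrt{\af_k})$. By \eqref{eq:dec},
\[
 \max_{k\le k_n'}|S_kX-S^0_{N_k}M|/\sqrt{\bfr_n}\longrightarrow0\quad\text{in probability.}
\]
It remains to evaluate $W_n$ at the times $\nu(k_n(s))/\bfr_n$.
\end{proof}

\subsection{The case of infinite energy}

The key point is that the energy is detected by a single excursion.

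\begin{lemma}\label{lem:converse}
Let $\beta\in\ell^2(\Z^2)$. If $G_\varphi(\beta)$ is square integrable and centered, then $I(\beta)<\infty$.
\end{lemma}

\begin{proof}
We construct a martingale part for $\beta$, and then compute its Fourier transform.

\step{Construction}
The function $G=G_\varphi(\beta)$ depends only on the first excursion. By \eqref{eq:GM} for $T_0$, the function $\chi_0=\sum_{k\ge1}P_0^kG$ is bounded. On $\wt\Omega$, define
\[
 Y=\sum_{j=1}^{\varsigma}\beta\circ\wt\theta^{-j}+\chi_0\circ\wt\theta^{-\varsigma}.
\]
On the cell $0$, we have $Y=(G+\chi_0)\circ T_0^{-1}\in L^2(\Pbb)$. Given $a\ne0$, choose a word $w$ leading from $a$ to $0$ with no earlier visit to $0$. On $[w]\times\{a\}$, the function $Y$ differs by a constant from $Y\circ\wt\theta^{|w|}$, so it is square integrable there. Up to a bounded term, $Y(\cdot,a)$ depends only on $(\omega_i)_{i<0}$. The law of these coordinates given $[w]$ is comparable to their unconditional law. Hence $Y(\cdot,a)\in L^2(\Pbb)$ for all $a$.

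Let $\chi(\cdot,a)=\E[Y(\cdot,a)\,|\,\Fcal_0]$ and $m=\beta+\chi-\chi\circ\wt\theta$. On the cell $0$, we have $\chi=P_0(G+\chi_0)=\chi_0$. Therefore, on this cell and on $\{j\le\varsigma\}$,
\[
 \E[Y\,|\,\Fcal_j]=\sum_{i=1}^j\beta\circ\wt\theta^{-i}+\chi\circ\wt\theta^{-j}.
\]
This martingale is bounded in $L^2$, and its increments are $\one_{\{j\le\varsigma\}}m\circ\wt\theta^{-j}$. By Kac's formula, $m\in L^2(\wt\Pbb)$ and $\wt Pm=0$. Thus $\beta$ is cohomologous to $m\in\mathcal K$.

\step{Identification}
Let $e=(1,0)$. The function $\beta'=\beta(\cdot-e)-\beta$ is cohomologous to $m(\cdot,\cdot-e)-m\in\mathcal K$. It also has finite energy, since $\wh{\beta'}(u)=(e^{iu_1}-1)\wh\beta(u)$. So the Poisson equation step in Proposition~\ref{prop:dec} applies directly to $X'=\beta'$. By Lemma~\ref{lem:exc}, the two martingale parts coincide. Dividing \eqref{eq:mhat} by $e^{iu_1}-1$, we get for almost every $u$
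\[
 \wh m(u)=\wh\beta(u)D_u,\qquad D_u=H_u-e^{-i\ip u\xi}(P_uH_u)\circ\theta,\qquad H_u=(1-P_u)^{-1}\one .
\]
By Pythagoras' theorem, $\|v_u-\lambda_ue^{-i\ip u\xi}v_u\circ\theta\|_2^2=(1-|\lambda_u|^2)\|v_u\|_2^2$. With \eqref{eq:res}, this gives, as $u\to0$,
\[
 \|D_u\|_2=\frac{\sqrt{1-|\lambda_u|^2}}{|1-\lambda_u|}\,|\ell_u(\one)|\,\|v_u\|_2+O(1)\sim\sqrt{2/\Psi(u)} .
\]
Since $m\in L^2(\wt\Pbb)$, the energy of $\beta$ is finite.
\end{proof}

The next lemma follows the eigenvalue estimates of Gou\"ezel \cite{Gou}.

\begin{lemma}\label{lem:spread}
Let $G\notin L^2(\Pbb)$ depend only on the first excursion. If $y\to0$ and $N\to\infty$ with $Ny^2$ bounded away from $0$, then $\|P_0^Ne^{iyS^0_NG}\|_\infty\to0$.
\end{lemma}

\begin{proof}
Let $d_y=\E|e^{iyG}-1|$ and $\rho_y=\E|e^{iyG}-1|^2$. By Fatou's lemma, $\rho_y/y^2\to\infty$. For all $x>0$ we have $d_y\le x|y|+(\Pbb(|G|>x)\rho_y)^{1/2}$, so $d_y^2=o(\rho_y)$.

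By \eqref{eq:GM}, the operator $P_0(e^{iyG}\cdot)$ is $O(d_y)$-close to $P_0$. Its leading eigenvector, normalized to have mean $1$, is thus $\one+O(d_y)$. Its leading eigenvalue is therefore $\E e^{iyG}+O(d_y^2)$, whose squared modulus is $1-\rho_y+O(d_y^2)$. Since $N\rho_y\to\infty$, the lemma follows.
\end{proof}

To return to the time of the billiard we need a clock. Let $r\in L^{3/2}(\Pbb)$ satisfy $\inf r>0$. Put $\bar r=\E r$, $r_n=\sum_{k<n}r\circ\theta^k$ and $n_t=\max\{n:r_n\le t\}$. We assume that, for some $C$ independent of $n$,
\begin{equation}\label{eq:clock}
 |r_n(\omega)-r_n(\omega')|\le C\quad\text{whenever }\omega_i=\omega'_i\text{ for }0\le i<n .
\end{equation}
Let $r_n^+=\E[r_n\,|\,\omega_0,\dots,\omega_{n-1}]$ and $n_t^+=\max\{n:r_n^+\le t\}$. Then $n_t^+$ is one-sided, and $n^+_t-n_t$ is uniformly bounded.

\begin{lemma}\label{lem:clock}
The family $(n_t-t/\bar r)/t^{3/4}$, $t\ge1$, is tight.
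\end{lemma}

\begin{proof}
Let $l=\lfloor n^{1/4}\rfloor$ and $\rho=r_l^+-l\bar r$, so that $\|\rho\|_{3/2}\le Cl$. By \eqref{eq:GM}, $\zeta=\sum_{j\ge1}P^{jl}\rho$ is uniformly $O(l)$. The function $\rho+\zeta-\zeta\circ\theta^l$ is a reverse martingale difference for $\theta^l$. Cut $r_n$ into blocks of length $l$. The von Bahr-Esseen inequality and \eqref{eq:clock} give
\[
 \|r_n-n\bar r\|_{3/2}\le C\big(n/l+(n/l)^{2/3}l\big)\le Cn^{3/4}.
\]
The lemma follows by monotonicity of $r_n$.
\end{proof}

\begin{proposition}\label{prop:div}
Let $X\in\mathcal D$ with $I(\overline X)=\infty$. For every $x>0$,
\[
 \lim_{t\to\infty}\ \sup_{b\in\R}\Pbb\big(|S_{n_t}X-b|\le x\sqrt{\af_t}\big)=0 .
\]
\end{proposition}

\begin{proof}
Eventually $n_t\in[t/2\bar r,2t/\bar r]$, and the two endpoints have the same order. So Proposition~\ref{prop:clt} applies at the random time $n_t$. In particular $S_{n_t}(X-\overline X)/\sqrt{\af_t}$ is tight. We may thus assume that $X=\beta\in\ell^2(\Z^2)$. Let $G=G_\varphi(\beta)$.

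\step{Square integrable excursions}
Assume $G\in L^2(\Pbb)$, and let $c=\E G$. By Lemma~\ref{lem:converse}, $\beta-c\delta_0$ has finite energy, so $c\ne0$. By Proposition~\ref{prop:clt}, $S_{n_t}\beta/\bfr_t$ converges in distribution to $c\,\Ecal_1$. This law has no atom, and the conclusion follows.

\step{The remaining case}
Assume $G\notin L^2(\Pbb)$. Fix $\delta>0$, and let $N=\lfloor\delta\af_t\rfloor$ and $\varphi_N=S^0_N\varphi$. For large $t$, Lemma~\ref{lem:return} gives
\[
 \Pbb(\varphi_N>t^{1/20})\le N\,\Pbb(\varphi>t^{1/20}/N)\le C\delta .
\]
Outside an event of probability $C\delta+o(1)$, we therefore have $r_{\varphi_N}\le2\bar rt^{1/20}$. Let $n_t'=\varphi_N+n_t^+\circ T_0^N$. Since $n_t=\varphi_N+n_{t-r_{\varphi_N}}\circ T_0^N$ and $\inf r>0$, we then have $|n_t-n_t'|\le Ct^{1/20}$. By Lemma~\ref{lem:clock}, we may also assume that $n_t$ and $n'_t$ lie within $t^{4/5}$ of $t/\bar r$. In that case
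\[
 |S_{n_t}\beta-S_{n_t'}\beta|^2\le Ct^{1/20}\sum_{|k-t/\bar r|\le t^{4/5}}\beta(\xi_k)^2 .
\]
By \eqref{eq:max}, the right-hand side has expectation $O(t^{1/20+4/5-1})=o(1)$.

Now $S_{n'_t}\beta=S^0_NG+Z\circ T_0^N$, where $Z=S_{n_t^+}\beta(\cdot,0)$ is one-sided. For $s\neq0$ and $y=s/\sqrt{\af_t}$, Lemma~\ref{lem:spread} gives
\[
 \big|\E e^{iyS_{n'_t}\beta}\big|\le\big\|P_0^Ne^{iyS^0_NG}\big\|_\infty\longrightarrow0 .
\]
As $\delta$ is arbitrary, the characteristic function of $S_{n_t}\beta/\sqrt{\af_t}$ tends to $0$ at every $s\ne0$. We conclude by Esseen's concentration inequality and dominated convergence.
\end{proof}

\section{Proofs for the Lorentz gas}\label{sec:lorentz}

\subsection{Young towers}

We use the towers of Young \cite{Young} in finite horizon and of Chernov \cite{Chernov} in infinite horizon. Coding their base by its Markov partition gives a Gibbs-Markov shift $(\Omega,\Pbb,\theta)$, a measurable map $\pi:\Omega\to A$ and a return time $R=R(\omega_0)\ge1$ with mean $\bar R$. They have the following properties.
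\begin{enumerate}[(T1)]
\item $R$ has an exponential tail, $\pi\circ\theta=T^R\circ\pi$, and $\E\sum_{j<R}\phi\circ T^j\circ\pi=\bar R\int\phi\dd\mu$ for all $\phi\ge0$.
\item If $\omega_i=\omega_i'$ for $|i|\le k$, and if $j<R(\omega)$, then $T^j\pi\omega$ and $T^j\pi\omega'$ lie in the same continuity domain of $T$, at distance at most $C\gamma^k$.
\item The values of $\xi:=\sum_{j<R}F\circ T^j\circ\pi$, which depends only on $\omega_0$, generate $\Z^2$.
\end{enumerate}
Property (T3) follows from the aperiodicity of $F$ on the tower, proved by Sz\'asz and Varj\'u \cite{SV04,SV07}. Indeed, if $e^{i\ip u\xi}\equiv1$ with $u\ne0$, the twisted transfer operator of the tower has the eigenvalue $1$.

By (T1), $\pi_*\Pbb\le\bar R\mu$. Since $\tau\in L^{7/4}(\mu)$, H\"older's inequality shows that $\sum_{j<R}\tau\circ T^j\circ\pi$ is in $L^{3/2}(\Pbb)$. The same then holds with $|F|$ in place of $\tau$.

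Let us check the CLT for $\xi$. We have $\xi_n=S_{R_n}F\circ\pi$, where $R_n=\sum_{k<n}R\circ\theta^k$, and $(R_n-n\bar R)/\sqrt n$ is tight. By Birkhoff's theorem and stationarity, for every $x>0$,
\[
 n^{-1/2}\max_{|k|\le x\sqrt n}|S_{\lfloor n\bar R\rfloor+k}F-S_{\lfloor n\bar R\rfloor}F|\longrightarrow0\quad\text{in probability.}
\]
The CLT for $F$ holds under $\pi_*\Pbb$ by Zweim\"uller's theorem. So the assumptions of Subsection~\ref{subsec:GM} are satisfied, with $\Phi_\xi(0)=\Phi(0)/\bar R$.

For $f$ on $\wt A$, define $G_R(f)(\omega,a)=\sum_{j<R(\omega)}f(\wt T^j(\pi\omega,a))$.

\begin{lemma}\label{lem:induce}
If $f$ is regular, then $G_R(f)\in\mathcal D$ and $G_R(|f|)\in L^2(\wt\Pbb)$. Moreover $\overline{G_R(f)}-\bar R\beta_f$ has finite energy.
\end{lemma}

\begin{proof}
First let $\|f\|_{2,\eta}<\infty$ and $k\ge1$. We claim that, for some $c>0$,
\begin{equation}\label{eq:split}
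 \|G_R(|f|)\|_2+I\big(\overline{G_R(f)}-\bar R\beta_f\big)^{1/2}\le Ck\|f\|_2+Ce^{-ck}\|f\|_{2,\eta}.
\end{equation}
On $\{R\le k\}$, the Cauchy-Schwarz inequality and (T1) bound the norm of $G_R(|f|)$ by $\sqrt{k\bar R}\,\|f\|_2$. On $\{R>k\}$, Minkowski's inequality bounds it by $\|R\one_{\{R>k\}}\|_2\|f\|_{2,\eta}$.

The Fourier series of $\overline{G_R(f)}-\bar R\beta_f$ is
\[
 \E\sum_{j<R}\big(e^{-i\ip u{S_jF\circ\pi}}-1\big)\wh f(u,T^j\pi\,\cdot).
\]
The tail bound on $F$ gives $\|e^{i\ip uF}-1\|_{L^2(\mu)}^2\le C\Psi(u)$. By (T1),
\[
 \E\Big[\one_{\{R\le k\}}\sum_{j<R}|e^{i\ip u{S_jF\circ\pi}}-1|^2\Big]\le k^2\bar R\,\|e^{i\ip uF}-1\|^2_{L^2(\mu)}\le Ck^2\Psi(u).
\]
So the contribution of $\{R\le k\}$ to the Fourier series is at most $Ck\sqrt{\Psi(u)}\,\|\wh f(u)\|_{L^2(\mu)}$. The contribution of $\{R>k\}$, divided by $|u|$, has norm in $L^2({\rm d}u)$ at most
\[
 \E\Big[\one_{\{R>k\}}R\sum_{j<R}|F|\circ T^j\circ\pi\Big]\|f\|_{2,\eta}\le Ce^{-ck}\|f\|_{2,\eta}.
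\]
This proves \eqref{eq:split}. In addition, by (T2), $G_R(f)$ is within $C\gamma^{\eta k}\|f\|_{2,\eta}$ in $L^2(\wt\Pbb)$ of a function of $(\omega_{-k},\dots,\omega_k,a)$.

Now let $f$ be regular, and let $\delta>0$ be smaller than $c$ and $\eta|\ln\gamma|$. We can write $f=\sum_{k\ge1}f^k$, with $\|f^k\|_{2,\eta}\le Ce^{\delta k}$ and $\|f^k\|_2\le Ce^{-\varkappa\delta k}$. Applied to $f^k$, the right-hand side of \eqref{eq:split} is exponentially small in $k$. Summing over $k$ gives the last two assertions. Approximating $f$ by $f^1+\dots+f^k$, we also see that $G_R(f)$ is exponentially close to functions of $(\omega_{-k},\dots,\omega_k,a)$. Hence it belongs to $\mathcal D$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:map}}

Let $X=G_R(f)$ and $X^*=G_R(|f|)$. By Lemma~\ref{lem:induce}, $I(\overline X)$ is finite if and only if $I(\beta_f)$ is.

\step{The limit theorems}
Take the clock $r=R$, for which \eqref{eq:clock} is trivial. Starting from $(\pi\omega,0)$, we have
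\begin{equation}\label{eq:timechange}
 |\wt S_tf-S_{n_t}X|\le X^*\circ\wt\theta^{n_t}.
\end{equation}
By the last assertion of Proposition~\ref{prop:clt}, the right-hand side is negligible, uniformly up to any time of finite order. By Hopf's theorem, $\wt S_tg\sim\bar R\,N_{n_t}\int g\dd\wt\mu$ almost surely for non-negative $g$, and the general case follows by linearity.

Since $n_t\sim t/\bar R$ almost surely, Propositions~\ref{prop:clt} and~\ref{prop:div} give both parts of the theorem under $\pi_*\Pbb\otimes\delta_0$. The constant that appears in place of $\wt\sigma(f)$ is $\|m\|_2/\sqrt{\bar R}$.

We then apply Zweim\"uller's theorem, first with $f=0$ and $g=\one_{A\times\{0\}}$. Hopf's theorem applied to $f^2$ shows that $\max_{k\le n}f^2\circ\wt T^k=o(\wt S_n\one_{A\times\{0\}})$ almost everywhere. So all the quantities involved are asymptotically invariant, including the oscillations and $(1+|\wt S_tf-b_t|/\sqrt{\af_t})^{-1}$. The results thus hold for every absolutely continuous probability.

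\step{The variance}
It remains to show that $\frac1n\|\wt S_nf\|_2^2\to\|m\|_2^2/\bar R$ when the energy is finite. We lift $f$ to the tower $\{(\omega,a,j):0\le j<R(\omega)\}$. We give each level the measure $\wt\Pbb/\bar R$ and denote the tower map by $\wh T$. By \eqref{eq:dec},
\[
 f=\wh m+(\zeta+h)\circ\wh T-(\zeta+h),
\]
where, in this step, $\wh m=m\one_{\{j=R-1\}}$ and $\zeta(\omega,a,j)=\chi(\omega,a)+\wt S_jf(\pi\omega,a)$. Since $m\in\mathcal K$, the functions $\wh m\circ\wh T^k$ are orthogonal, each with squared norm $\|m\|_2^2/\bar R$. It is enough to show that $\zeta\circ\wh T^n-\zeta$ and $h\circ\wh T^n-h$ have squared norm $o(n)$.

On orbits that stay in one column during $n$ steps, $\zeta\circ\wh T^n-\zeta$ is a sum of $n$ consecutive values of $f$. Each value is used by at most $\min(R,n)$ starting points. The other orbits start in the top $n$ levels of a column and end in the bottom $n$ levels of a column. Therefore
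\[
 \|\zeta\circ\wh T^n-\zeta\|_2^2\le C\int\min(R,n)\,(|\chi|+X^*)^2\dd\wt\Pbb=o(n).
\]

Let $k(\omega,j)\le n$ be the number of changes of column in $n$ steps from level $j$. It vanishes unless $j\ge R-n$. By Parseval's identity,
\[
 \|h\circ\wh T^n-h\|_2^2=\frac1{\bar R}\int|\alpha(u)|^2\ \E\sum_{j<R}|e^{i\ip u{\xi_{k(\cdot,j)}}}-1|^2\dd u .
\]
The expectation is bounded by $4\bar R$. By \eqref{eq:max} and since $PR$ is bounded, it is also bounded by
\[
 2n\,\E|e^{i\ip u\xi}-1|^2+2\,\E\Big[R\cdot\max_{k\le n}|e^{i\ip u{\xi_k}}-1|^2\circ\theta\Big]\le Cn\Psi(u).
\]
As $\int|\alpha|^2\Psi\dd u<\infty$, dominated convergence shows that the integral is $o(n)$. \qed

\subsection{Proof of Theorem~\ref{thm:flow}}

We may assume $p>1$. In both cases, $\tau^{3-2/p}$ is integrable.

\step{Regularity of $G(\phi)$}
A free flight of length $\tau$ spends a time at most $\sqrt2$ in each square. By Young's convolution inequality,
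\[
 \|G(|\phi|)(x,\cdot)\|_{\ell^2}\le C\|c_\phi\|_{\ell^p}\,\tau(x)^{3/2-1/p}.
\]
So the $L^2$ norm of $G(\phi)\one_{\{|F|>k\}}$ is bounded by a negative power of $k$. In finite horizon this function vanishes for large $k$.

Let $x,y$ lie in a continuity domain on which $|F|\le k$. Their flights stay within $Ck\,d(x,y)$ of each other. Since the obstacle that they hit has curvature bounded below, $|\tau(x)-\tau(y)|\le Ck\,d(x,y)^{1/2}$. Hence $\|G(\phi)\one_{\{|F|\le k\}}\|_{2,\min(\eta,1/2)}$ grows at most polynomially in $k$. Thus $G(\phi)$ is regular, and so is $G(|\phi|)$.

\step{Comparison of the energies}
Write $\wt Y_s(x,0)=y(x,s)+b(x,s)$, with $y(x,s)\in\mathcal C_0$ and $b(x,s)\in\Z^2$. For $s<\tau(x)$ we have $|b(x,s)|\le C\tau(x)$. Put $\wh\phi(u,y)=\sum_a\phi(y+a)e^{i\ip ua}$. The Fourier series of $\beta_{G(\phi)}-\beta_\phi$ is
\[
 \int_A\int_0^{\tau(x)}\big(e^{-i\ip u{b(x,s)}}-1\big)\,\wh\phi(u,y(x,s))\dd s\dd\mu(x).
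\]
By the Hausdorff-Young inequality, $\|\wh\phi(\cdot,y)\|_{L^{p^*}}\le\|c_\phi\|_{\ell^p}$. If $1/q=1/p-1/2$, the norm of $\min(\tau,1/|u|)$ in $L^q({\rm d}u)$ is at most $C\tau^{2-2/p}$. The inequalities of H\"older and Minkowski then give
\[
 I(\beta_{G(\phi)}-\beta_\phi)^{1/2}\le C\|c_\phi\|_{\ell^p}\int_A\tau^{3-2/p}\dd\mu<\infty .
\]

\step{The clock}
Take $r=\sum_{j<R}\tau\circ T^j\circ\pi$, which is in $L^{3/2}(\Pbb)$ and bounded below. If $\omega$ and $\omega'$ agree on $[0,n)$, then by (T2) their trajectories hit the same obstacles up to collision $R_n$.

A billiard trajectory minimizes length among the broken lines that have the same endpoints and have their vertices in the same sequence of closed obstacles. Indeed, length is a convex function of the vertices, the obstacles are convex, and the reflection law is the first order optimality condition. So the two lengths differ by at most twice the largest diameter of an obstacle. This is \eqref{eq:clock}.

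\step{Conclusion}
Inequality \eqref{eq:timechange} holds for $\wt S_t\phi$, with $X=G_R(G(\phi))$ and $X^*=G_R(G(|\phi|))$. As for the map, Propositions~\ref{prop:clt} and~\ref{prop:div} give both parts of the theorem for trajectories started from $\pi_*\Pbb\otimes\delta_0$. The variance is $\|m\|_2^2/\bar R=\wt\sigma^2(G(\phi))$, by Theorem~\ref{thm:map}.

By Hopf's theorem we may assume that $\psi$ is bounded, as $\phi$ is. Moving the starting point along one free flight changes $\wt S_t\phi$ by at most $2\|\phi\|_\infty\tau$, uniformly in $t$, and similarly for $\psi$. Zweim\"uller's theorem therefore extends the results to all absolutely continuous probabilities on $\wt A$, and the same bound extends them to all absolutely continuous probabilities on $\wt{\mathcal M}$. \qed

\end{document}
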